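\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\bD}{\mathbb D}
\newcommand{\bF}{\mathbb F}
\newcommand{\bK}{\mathbb K}
\newcommand{\bL}{\mathbb L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\wL}{\widehat\Lambda}

\begin{document}

\title[The identities of shuffle group laws]{The identities of shuffle group laws\\ and of the five additive convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A shuffle group carries a product and three commutative group laws, one for each of its exponential maps. Ebrahimi-Fard and Patras showed that the monotone, free and boolean products of non-commutative probability arise from these laws, and deduced identities between the corresponding convolutions. We prove that this description is complete. An identity between the shuffle group laws and their powers holds in all shuffle groups if and only if it holds for distributions of a single random variable, if and only if it follows from a short explicit list of axioms. We then add the tensor convolution, which lies outside the shuffle description, and show that it contributes only its own vector space axioms. This determines all identities between the convolutions attached to Muraki's five products, and between their powers. The reduction to one variable fails once boolean and monotone cumulants are identified with each other.
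\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The exponential map of a pro-unipotent group puts two structures on the same set, the product of the group and the addition of the Lie algebra. The Baker--Campbell--Hausdorff series expresses one through the other, but it is an infinite expression. The finite identities that come to mind are few: conjugation is linear, and lines through the origin are one-parameter subgroups. When the group consists of the characters of an unshuffle bialgebra there are three exponential maps, hence three additions, and many more finite identities appear.

These identities matter in non-commutative probability. By Muraki's theorem \cite{Mur} there are five natural products of linear forms: tensor, free, boolean, monotone and antimonotone. Ebrahimi-Fard and Patras \cite[\S 9]{EP} proved that the last four are restrictions of shuffle group laws. They also obtained from the shuffle axioms the decomposition of free convolution through subordination \cite{Len,Nic} and the semigroup property of the Belinschi--Nica maps \cite{BN}. Jekel and Liu \cite{JL} later gave another systematic way of proving convolution identities, by manipulating trees, and Friedrich \cite{Fri} collected several operations on measures into an algebraic theory. These works produce identities. To our knowledge, it has not been determined whether the known ones generate all the others.

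We answer two questions here. The first asks for a converse to the realisation theorem of \cite{EP}: is every identity between convolutions explained by shuffle calculus, and which identities are these? We allow all the group laws of \cite[\S 8]{EP}, including the addition of monotone cumulants, together with inverses and arbitrary powers of all three kinds. We show that distributions of one variable satisfy exactly the identities valid in every shuffle group. All of these follow from one factorisation formula of \cite{EP} and the two Lie-theoretic identities mentioned above, once the group and vector space axioms and the expression of free convolution through boolean convolution are granted.

The second question concerns the tensor product, which is excluded in \cite{EP}. We show that tensor convolution satisfies no identity with the other convolutions beyond those which hold for an arbitrary vector space structure. Both answers are stated in Theorem~\ref{main}.

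Some of the ingredients have a history. The factorisation axiom is the law of a brace in the sense of Rump \cite{Rum}; for related structures in Lie theory and free probability see \cite{BGST,ER}. The product and its powers form a group with exponents in the sense of Lyndon \cite{Lyn}. The closest earlier result in method is Jaikin-Zapirain's theorem that free $\mathbb Q$-groups are residually torsion-free nilpotent \cite{JZ}. We borrow from it the plan of adjoining elements one at a time and recognising an amalgam through a derivation with values over a division ring. Our expansion lemma is modelled on the theory of free division rings of fractions \cite{Gra}. Our last step is a normal form argument in the spirit of \cite{Ber}.

Section~\ref{s:laws} states the axioms and the theorem. Section~\ref{s:key} introduces a group of generic series and an affine action of it. Sections~\ref{s:exp} and~\ref{s:trees} extract a tree from this action and deduce a universal property. Section~\ref{s:one} transfers this property to distributions, and Section~\ref{s:tensor} treats tensor convolution. Section~\ref{s:BP} gives consequences and shows where the theorem stops.

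The ground field $k$ has characteristic zero. We use two standard facts of ring theory. A complete filtered ring whose graded ring is a Noetherian domain is a Noetherian domain. A Noetherian domain is an Ore domain, so that it has a unique division ring of fractions.

\section{Shuffle group laws}\label{s:laws}

Let $G$ be the group of characters of a graded connected unshuffle bialgebra, with values in a commutative $k$-algebra. We call $G$ a shuffle group, and write $e$ for its unit and $\mathfrak g$ for its Lie algebra. The convolution product splits as $*={\prec}+{\succ}$, with $e\succ f=f\prec e=f$ and
\[
(f\prec g)\prec h=f\prec(g*h),\quad (f\succ g)\prec h=f\succ(g\prec h),\quad f\succ(g\succ h)=(f*g)\succ h .
\]
Let $\mathcal E_\prec(\gamma)$ and $\mathcal E_\succ(\gamma)$ be the solutions of $\Phi=e+\gamma\prec\Phi$ and of $\Phi=e+\Phi\succ\gamma$. We recall from \cite[\S4]{EP} that $\mathcal E_\prec$, $\mathcal E_\succ$ and $\exp^*$ are bijections from $\mathfrak g$ to $G$. Moreover $\mathcal E_\prec(\gamma)^{-1}=\mathcal E_\succ(-\gamma)$, and the inverse of $\mathcal E_\succ$ is $\log^\succ\Phi=\Phi^{-1}\succ(\Phi-e)$.

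Each of the three bijections makes $G$ a $k$-vector space. We denote the sums, in the same order, by $\boxplus$, $\uplus$, $\oplus$, and the scalar multiples by $\Phi^{\boxplus\lambda}$, $\Phi^{\uplus\lambda}$, $\Phi^{*\lambda}$. These operations, together with $*$, $e$ and inversion, will be called the \emph{shuffle laws}.

\begin{defn}
A \emph{model} is a set $\cS$ with operations of these names satisfying the following axioms.
\begin{enumerate}
\item[(L0)] $(\cS,*,e)$ is a group. Both $(\cS,\uplus)$ and $(\cS,\oplus)$ are vector spaces with zero $e$, the scalar multiples being $a^{\uplus\lambda}$ and $a^{*\lambda}$.
\item[(L1)] Each map $a\mapsto a*c$ is affine on $(\cS,\uplus)$.
\item[(L2)] Each map $a\mapsto c^{-1}*a*c$ is linear on $(\cS,\oplus)$.
\item[(L3)] $a^{*\lambda}*a^{*\lambda'}=a^{*(\lambda+\lambda')}$.
\item[(L4)] $a\boxplus b=(a^{-1}\uplus b^{-1})^{-1}$ and $a^{\boxplus\lambda}=((a^{-1})^{\uplus\lambda})^{-1}$.
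\end{enumerate}
An \emph{extended model} has further operations $a\circledast b$ and $a^{\circledast\lambda}$, subject to one more axiom.
\begin{enumerate}
\item[(L5)] $(\cS,\circledast)$ is a vector space with zero $e$.
\end{enumerate}
\end{defn}

All these axioms are identities. An identity follows from them when it holds in every model, or in every extended model.

\begin{prop}[\cite{EP}]\label{sound}
Shuffle groups are models.
\end{prop}

\begin{proof}
Only (L1) needs a comment. It restates the factorisation theorem of \cite[\S8]{EP}. If $\Phi=\mathcal E_\succ(\beta)$ and $\Psi=\mathcal E_\succ(\gamma)$, then
\[
\Phi*\Psi-e=(\Phi-e)\prec\Psi+\Phi\succ(\Psi-e)=\Phi\succ\beta\prec\Psi+(\Phi*\Psi)\succ\gamma .
\]
Therefore
\begin{equation}\label{fact}
\log^\succ(\Phi*\Psi)=\Psi^{-1}\succ\beta\prec\Psi+\gamma ,
\end{equation}
which is affine in $\beta$.
\end{proof}

Joint distributions of random variables from a vector space $\mathcal A$ are linear forms on the words over $\mathcal A$. They are the characters of the double tensor algebra of \cite[\S3]{EP}, whose coproduct is
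\[
\Delta(a_1\cdots a_n)=\sum_{S\subseteq[n]}a_S\otimes a_{J_1}|\cdots|a_{J_m}.
\]
Here $J_1,\dots,J_m$ are the maximal intervals of $[n]\setminus S$, and $\prec$ is dual to the terms with $1\in S$. In this shuffle group, $*$, its opposite, $\boxplus$ and $\uplus$ are the monotone, antimonotone, free and boolean convolutions. The law $\oplus$ adds monotone cumulants \cite{HS}. The tensor, or classical, convolution
\[
(\Phi\circledast\Psi)(a_1\cdots a_n)=\sum_{S\subseteq[n]}\Phi(a_S)\Psi(a_{[n]\setminus S})
\]
is linearised by classical cumulants, and turns the group into an extended model.

For $\dim\mathcal A=1$ we denote this extended model by $\cD(k)$. Its elements are described by moment series $M=1+\sum_{n\ge1}m_nt^n$, or by $F=z/M$ with $z=1/t$. The coproduct gives $M_{\Phi*\Psi}(t)=M_\Psi(t)M_\Phi(tM_\Psi(t))$, and $\Phi=e+\Phi\succ\beta$ reads $F_\Phi=z-\sum\beta_nz^{1-n}$. Hence, with $\partial=d/dz$,
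\begin{equation}\label{F}
F_{\Phi*\Psi}=F_\Phi\circ F_\Psi,\qquad F_{\mathcal E_\succ(\gamma)}=z+v,\qquad F_{\exp^*(\gamma)}=e^{v\partial}z,\qquad\text{where } v=-\sum_n\gamma_nz^{1-n}.
\end{equation}

\begin{thm}[Completeness]\label{main}
\begin{enumerate}[i)]
\item For an identity $\tau=\tau'$ between terms in the shuffle laws, the following are equivalent:
\begin{enumerate}[(a)]
\item it holds in every shuffle group;
\item it holds in $\cD(k)$;
\item it follows from \emph{(L0)--(L4)}.
\end{enumerate}
\item For an identity between terms in the shuffle laws, $\circledast$ and the $\circledast$-powers, the following are equivalent:
\begin{enumerate}[(a)]
\item it holds for joint distributions of any number of variables;
\item it holds in $\cD(k)$;
\item it follows from \emph{(L0)--(L5)}.
\end{enumerate}
\end{enumerate}
\end{thm}

In both parts (c)$\Rightarrow$(a)$\Rightarrow$(b) is clear from the above. The proof of (b)$\Rightarrow$(c) occupies the next five sections. We say that a family in a model is \emph{free} if every map from it to a model extends to a homomorphism on the submodel it generates. A relation between the members of a free family then holds identically in all models. The same language applies to extended models.

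\section{The key example}\label{s:key}

Fix a finite set $X$. Let $\Lambda=\bigoplus\Lambda_n$ be the polynomial ring over $k$ in variables $K_i^{(j)}$, $i\in X$, $j\geq0$, graded by degree. Give it the derivation $u\mapsto u'$ with $(K_i^{(j)})'=K_i^{(j+1)}$. Let $\bL$ be its fraction field and $\cO=\bL((\eps))$, with $\eps'=0$. We identify $\wL=\prod\Lambda_n$ with the ring of series $\sum\eps^nu_n$, $u_n\in\Lambda_n$, and write $\fm$ for its maximal ideal. Finally $z$ is a new variable with $z'=1$.

Let $\cP=\bL[\partial]((\eps))$, where $\partial u=u\partial+u'$. This is a Noetherian domain acting on $\cO$. We write $\bD$ for its division ring of fractions. For $g\in\cG:=z+\fm$ put
\[
T_g=\sum_{j\ge0}\frac{(g-z)^j}{j!}\partial^j\in\cP,\qquad A_g=\frac1{g'}T_g,\qquad u\circ g=T_gu .
\]
The usual rules of formal composition apply. The set $\cG$ is a group under $\circ$ with unit $z$, and $A_{f\circ g}=A_gA_f$. The map $\exp(v)=e^{v\partial}z$ is a bijection from $\fm$ to $\cG$, with inverse $\log$, and $g^{-1}\circ\exp(v)\circ g=\exp(A_gv)$. Thus $\cG$ is a model: the product is $\circ$, and the structures $\uplus$ and $\oplus$ are transported from $\fm$ by $v\mapsto z+v$ and by $\exp$. Our first goal is the following statement.

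\begin{thm}\label{free}
The family $x_i=z+\eps K_i^{(0)}$, $i\in X$, is free in $\cG$.
\end{thm}

We use two right $\cG$-modules, which we keep distinct:
\begin{itemize}
\item \emph{functions} $u\in kz\oplus\fm$, with $u\cdot g=T_gu$ and $L_u:=u'$;
\item \emph{vector fields} $u\in\fm$, with $u\cdot g=A_gu$ and $L_u:=u'-u\partial$.
\end{itemize}
In both cases $L_u$ is a differential operator, linear in $u$. Define the Fr\'echet derivative
\[
\delta u=\Big(\sum_j\frac{\partial u}{\partial K_i^{(j)}}\,\partial^j\Big)_{i\in X}\in\cP^X,\qquad\text{and put}\quad c(g)=\frac1{g'}\,\delta g\quad(g\in\cG).
\]
It satisfies $\delta(uw)=u\delta w+w\delta u$ and $\delta(u')=\partial\,\delta u$. These rules give $\delta(T_gu)=T_g\delta u+(T_gu)'c(g)$. Dividing by $g'$ and using $\delta(g')=\partial\, g'c(g)$ gives the formula for vector fields. If $\rho_g$ denotes $T_g$ for functions and $A_g$ for vector fields, we obtain
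\begin{equation}\label{chain}
\delta(u\cdot g)=\rho_g\,\delta u+L_{u\cdot g}\,c(g),\qquad L_{u\cdot g}A_g=\rho_gL_u .
\end{equation}
The second formula says that $A_g$ is the pull-back of vector fields.

Let $r\in\bL\setminus k$, and let $m$ be the highest order of a variable occurring in $r$. Then $r'$ is a polynomial of degree one in the variables of order greater than $m$, over the field generated by the other variables. It follows that
\begin{equation}\label{const}
r'\neq0,\qquad\text{and}\qquad 1/r'\notin\Lambda .
\end{equation}
In particular $L_u\ne0$ for $u\ne0$, and we may attach to $u$ the \emph{point}
\[
p_u=L_u^{-1}\delta u\in\bD^X .
\]
We have $p_z=0$ and $p_g=c(g)$. By \eqref{chain}, the formula $P\cdot g=A_gP+c(g)$ defines a right affine action of $\cG$ on $\bD^X$, and $p_{u\cdot g}=p_u\cdot g$. If $g\ne z$ then $A_g\neq1$, so that $g$ has exactly one fixed point. As $g$ fixes the vector field $\log g$, this point is
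\begin{equation}\label{fix}
p_{\log g}=(1-A_g)^{-1}c(g).
\end{equation}

\begin{lem}\label{rigid}
Let $u$ be a non-zero function or vector field.
\begin{enumerate}[i)]
\item If $p_u=p_g$ with $g\in\cG$, then $u$ is a function and $u\in kg$.
\item If $p_u=p_v$ with $v$ a non-zero vector field, then $u$ is a vector field and $u\in kv$.
\end{enumerate}
\end{lem}

\begin{proof}
For i), translate by $g^{-1}$. Then $\delta u=0$, so $u$ is a multiple of the function $z$.

For ii), we first show that $p_v\notin\cP^X$. Suppose that $\delta v=L_vP$ with $P\in\cP^X$. Apply the $i$th component to $K_i^{(0)}$ and sum over $i$. Euler's identity gives $\sum n\eps^nv_n=v'b-vb'$ for some $b\in\cO$, that is,
\[
(b/v)'=-v^{-2}\sum n\eps^nv_n .
\]
If $\eps^av_a$ is the first term of $v$, the coefficient of $\eps^{-a}$ shows that $1/v_a$ is a derivative in $\bL$. This contradicts \eqref{const}.

The point of a function lies in $\cP^X$, so $u$ is a vector field. From $\delta v=L_vp_v$ and $\delta u=L_up_v$ we get
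\[
u\,\delta v-v\,\delta u=(uv'-vu')\,p_v .
\]
Hence $uv'-vu'=0$, and $u/v\in k((\eps))$ by \eqref{const}. In both $u$ and $v$ the coefficient of $\eps^n$ has degree $n$. Therefore $u/v\in k$.
\end{proof}

\section{Expansions along the group}\label{s:exp}

Let $\cG_n$ consist of the $g$ with $g-z=O(\eps^n)$. These subgroups form a central series of $\cG=\cG_1$, with trivial intersection and quotients $\cG_n/\cG_{n+1}\cong\Lambda_n$. Choose a total order on each torsion-free abelian group $\Lambda_n$, and declare $g>z$ when the first coefficient of $g-z$ is positive. This makes $\cG$ and all the $\cG/\cG_{n+1}$ ordered groups.

Let $\bF\subset\bD$ be the division ring of fractions of the ring $\cO[\partial]$ of differential operators of finite order. It is normalised by each $A_g$. By the Mal'cev--Neumann theorem \cite{Neu}, the series $\sum r_gA_g$ with $r_g\in\bF$ and well-ordered support form a division ring $\bF((\cG))$. The theorem applies to any crossed product of an ordered group over a division ring.

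\begin{prop}\label{expand}
Let $R\subset\bD$ be the subring generated by $\bF$, the $A_g$, and the $(1-A_g)^{-1}$ with $g\ne z$. There is an injective ring homomorphism $R\to\bF((\cG))$ which is the identity on $\bF$ and on the $A_g$.
\end{prop}

\begin{proof}
For $n\geq1$ let $\cP_n\subset\cP$ be the set of sums $\sum a_j\partial^j$, $a_j\in\cO$, for which $\operatorname{val}_\eps(a_j)-nj$ is bounded below. Put $\xi=\eps^n\partial$. The sums with $\operatorname{val}_\eps(a_j)\ge nj$ form an $\eps$-adically complete ring, whose reduction modulo $\eps$ is the commutative ring $\bL[[\xi]]$. So $\cP_n$ is a Noetherian domain, and its non-zero elements have a multiplicative leading symbol in $\bL[[\xi]]$. Elements of $\cP_{n+1}\subset\cP_n$ have polynomial symbols. If $g=z+\eps^na+\cdots$, then $A_g\in\cP_n$ has symbol $e^{a\xi}$.

Let $\bD_n$ be the division ring generated by $\bF$ and the $A_g$, $g\in\cG_n$. It is normalised by all the $A_g$, and is contained in the division ring of fractions of $\cP_n$. We claim that operators $A_{g_1},\dots,A_{g_r}$, with the $g_i$ distinct modulo $\cG_{n+1}$, are left linearly independent over $\bD_{n+1}$.

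By induction on $n$ we may group the terms of a relation by cosets of $\cG_n$, and so assume that all $g_i$ lie in $\cG_n$. Clear denominators, so that the coefficients lie in $\cP_{n+1}$, and take the terms of lowest order in $\cP_n$. We obtain a non-trivial relation $\sum q_i(\xi)e^{a_i\xi}=0$, with polynomials $q_i$ and distinct $a_i\in\bL$. This is impossible in characteristic zero, and the claim follows.

Thus $\bD_{n+1}$ and the $A_g$ generate a crossed product of $\cG/\cG_{n+1}$ over $\bD_{n+1}$. The group is torsion-free nilpotent, so any two elements of this ring lie in an iterated skew Laurent polynomial ring over $\bD_{n+1}$. The crossed product is therefore an Ore domain, with division ring of fractions $\bD_1$. We get an embedding
\[
\iota_n:\bD_1\longrightarrow\bD_{n+1}((\cG/\cG_{n+1})).
\]
The claim also shows that all the $A_g$ are independent over $\bF$. So $\bD$ and $\bF((\cG))$ both contain the skew group ring $\bF[\cG]$.

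Let $R_n\subset\bD_1$ and $R_n'\subset\bF((\cG))$ be the rings generated by $\bF[\cG]$ and the $(1-A_g)^{-1}$, $g\notin\cG_{n+1}$. The series having finitely many terms in each coset of $\cG_{n+1}$ form a subring of $\bF((\cG))$. It contains $R'_n$, because $(1-A_g)^{-1}$ equals $\sum_{j\ge0}A_g^j$ for $g>z$ and $-\sum_{j\geq1}A_g^{-j}$ for $g<z$. Grouping terms by cosets embeds this subring in $\bD_{n+1}((\cG/\cG_{n+1}))$. The embedding agrees with $\iota_n$ on $\bF[\cG]$, so it maps $R_n'$ onto $\iota_n(R_n)$. The resulting isomorphisms $R_n\cong R'_n$ agree on generators as $n$ varies, and $R=\bigcup R_n$.
\end{proof}

A vector $P\in R^X$ now has a support in $\cG$, and a \emph{component} along any subset $C\subset\cG$. Let $V_C$ be the left $\bF$-space of vectors in $R^X$ supported in $C$. We have $A_hV_C=V_{Ch}$, where $Ch=C\circ h$. If $G$ is a subgroup, then $V_G$ is stable under $A_g$ and $(1-A_g)^{-1}$ for $z\neq g\in G$.

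\section{Trees and the universal property}\label{s:trees}

\begin{defn}
A triple $(G,E,N)$ is \emph{admissible} if $G$ is a subgroup of $\cG$, $E$ is a $G$-stable space of functions containing $G$, $N$ is a $G$-stable space of vector fields containing $\log G$, and $\delta u\in V_G$ for all $u$ in $E$ or $N$.
\end{defn}

As $L_u\in\bF$, we then have $p_u\in V_G$ for all such $u\neq0$. We enlarge an admissible triple in one of two ways.
\begin{enumerate}
\item[(I)] Choose $y\in E\cap\cG$ with $y\notin G$. Put $G'=\langle G,y\rangle$ and $q=p_y$.
\item[(II)] Choose $v\in N$ with $Z:=\exp(kv)\not\subset G$. Put $G'=\langle G,Z\rangle$ and $q=p_v$.
\end{enumerate}
In both cases $q\in V_G$. We set
\[
E'=\sum_{h\in G'}E\cdot h,\qquad N'=\sum_{h\in G'}N\cdot h+\sum_{h\in G'}k\log h .
\]
The triple $(G',E',N')$ is admissible. Indeed, $c(y)=q$ in case (I), and $c(\alpha)=(1-A_\alpha)q$ for $\alpha\in Z$ in case (II). The rule $c(f\circ g)=A_gc(f)+c(g)$ then gives $c(G')\subset V_{G'}$. We conclude by \eqref{chain} and \eqref{fix}.

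Define a bipartite graph $\Gamma$ on which $G'$ acts. Its vertices are the \emph{cosets} $Gh$, $h\in G'$, and the \emph{points} of the orbit $q\cdot G'$. Its edges are the translates of $\{G,q\}$ and, in case (I), also those of $\{G,0\}$. Note that $q=0\cdot y$ in that case.

To a coset $C=Gh$ we attach the affine space $\mathcal F_C=V_G\cdot h=V_C+c(h)$. It contains all points adjacent to $C$. Consequently, for a path $P_0,C_1,P_1,\dots,C_m,P_m$ without backtracking and with distinct $C_j$,
\begin{equation}\label{path}
P_m-P_0=\sum_{j=1}^m(P_j-P_{j-1}),\qquad 0\ne P_j-P_{j-1}\in V_{C_j}.
\end{equation}

\begin{lem}\label{tree}
The graph $\Gamma$ is a tree. In case (I), $G'$ is the free product of $G$ and the infinite cyclic group generated by $y$. In case (II), it is the free product of $G$ and $Z$ amalgamated over $G\cap Z$.
\end{lem}

\begin{proof}
The cosets $Gy$ in case (I), and $G\alpha$ for $\alpha\in Z$ in case (II), are adjacent to $q$. So $\Gamma$ is connected. Distinct cosets are disjoint subsets of $\cG$, so \eqref{path} rules out cycles.

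The stabiliser of the vertex $G$ is $G$. By Lemma~\ref{rigid} and \eqref{fix}, the stabiliser of $q$ is trivial in case (I) and equals $Z$ in case (II). In case (I) the two orbits of edges are distinct, since the only element taking $0$ to $q$ is $y\notin G$. The quotient graph is thus a circuit with two edges in case (I), with stable letter $y$, and a segment in case (II). The structure theorem for groups acting on trees \cite[I.4--I.5]{Ser} gives the result.
\end{proof}

Let $W$ stand for $E$ or $N$. For a coset $C=Gh$ put $W_C=W\cdot h$. Then $p_u\in\mathcal F_C$ for $0\ne u\in W_C$. For a point $P$ let $W_P$ consist of $0$ and of all functions, respectively vector fields, $u$ with $p_u=P$. By Lemma~\ref{rigid},
\[
E_{0\cdot h}=kh,\quad N_{0\cdot h}=0\quad\text{in case (I)},\qquad E_{q\cdot h}=0,\quad N_{q\cdot h}=k\,v\cdot h\quad\text{in case (II)}.
\]
In particular $W_P\subset W_C$ whenever $P$ and $C$ are adjacent.

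\begin{lem}\label{glue}
Let $f_C$ be linear maps from the spaces $W_C$ to a fixed vector space. Suppose that $f_C=f_{C'}$ on $W_P$ whenever $C$ and $C'$ are adjacent to $P$. Then the $f_C$ extend to a linear map on $\sum_CW_C$.
\end{lem}

\begin{proof}
Let $\sum u_D=0$, with $u_D\in W_D$ and $D$ running over the cosets of a finite subtree whose leaves are cosets. We show $\sum f_D(u_D)=0$ by induction on the number of cosets. The case of one coset is clear.

Otherwise let $C$ be a leaf, $P$ its neighbour, and $C'\neq C$ a neighbour of $P$ in the subtree. Since $\delta$ and $L$ are linear,
\[
\sum_{u_D\ne0}L_{u_D}(p_{u_D}-P)=0 .
\]
The term $D=C$, if present, lies in $V_C$. For $D\ne C$ the path from $P$ to $D$ avoids $C$, so by \eqref{path} the corresponding term has no component along $C$. Hence $u_C=0$ or $p_{u_C}=P$, that is, $u_C\in W_P$. Add $u_C$ to $u_{C'}$ and remove $C$. Neither sum changes.
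\end{proof}

An element of $G'$ which fixes a vertex is conjugate to an element of $G$ or, in case (II), of $Z$. Its logarithm therefore lies in some $N_C$. Any other element $g$ acts by a translation along an axis of $\Gamma$. We then call $k\log g$ a \emph{hyperbolic line}.

\begin{lem}\label{hyp}
The space $N'$ is the direct sum of $\sum_CN_C$ and of the distinct hyperbolic lines. For each hyperbolic line $\ell$, the group $G'\cap\exp\ell$ is infinite cyclic.
\end{lem}

\begin{proof}
Recall that an element other than $z$ fixes only one point. Let $\ell=k\log g$, where $g$ has an axis. The group $G'\cap\exp\ell$ commutes with $g$, so it acts on this axis by translations. The action is faithful, which proves the second assertion.

Replacing $g$ by its inverse if necessary, assume $g>z$. For a point $P$ on the axis, \eqref{fix} gives
\[
p_{\log g}-P=(1-A_g)^{-1}(P\cdot g-P)=\sum_{j\ge0}\big(P\cdot g^{j+1}-P\cdot g^j\big).
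\]
By \eqref{path}, this vector has a non-zero component along a coset exactly when the coset lies on the ray through $P,P\cdot g,P\cdot g^2,\dots$ Choose one such ray for each hyperbolic line.

If the rays of $g$ and $\tilde g$ have infinite intersection, they share a subray. Some $g^a\circ\tilde g^{-b}$ with $a,b>0$ then fixes a subray and is trivial. So the two lines coincide.

On the other hand, by \eqref{path}, each point of $\Gamma$ and each vector of a space $\mathcal F_C$ has only finitely many non-zero components along cosets. Consider a finite relation $\sum u_C+\sum w_\ell=0$, with $u_C\in N_C$ and $w_\ell\in\ell$, and apply $\delta$. If $w_\ell\ne0$, then $\delta w_\ell=L_{w_\ell}p_{w_\ell}$ has a non-zero component along all cosets far out on the ray of $\ell$. No other term has such components. Hence every $w_\ell$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{free}]
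Let $\cS$ be a model and $a_i\in\cS$, $i\in X$. Put $E_\cS=k\times(\cS,\uplus)$ and $\hat a=(1,a)$. By (L1), the rule $\hat a\cdot c=\widehat{a*c}$ extends to a linear right action of $\cS$ on $E_\cS$, preserving the first coordinate. By (L2), $N_\cS=(\cS,\oplus)$ is a right module under conjugation.

A \emph{realisation} of an admissible triple consists of a group homomorphism $f:G\to\cS$ and equivariant linear maps $f_E:E\to E_\cS$ and $f_N:N\to N_\cS$, such that
\begin{itemize}
\item $f_E(z)=\hat e$, and the first coordinate of $f_E(u)$ is the coefficient of $z$ in $u$;
\item $f_N(\log g)=f(g)$ for all $g\in G$.
\end{itemize}
Then $f_E(g)=\widehat{f(g)}$ for $g\in G$. The triple $(\{z\},\,kz+\sum kx_i,\,0)$ is admissible, and has a realisation with $f_E(x_i)=\hat a_i$. We show that any realisation extends along (I) and (II).

In case (I), define $f(y)$ by $f_E(y)=\widehat{f(y)}$. In case (II), put $f(\exp\lambda v)=f_N(v)^{*\lambda}$. This is a homomorphism on $Z$ by (L3), and it agrees with the given one on $G\cap Z$. By Lemma~\ref{tree}, $f$ extends to $G'$.

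For $W=E,N$ and $u\in W$, set $f_{Gh}(u\cdot h)=f_W(u)\cdot f(h)$. These maps are well defined and form an equivariant family. So it suffices to check the hypothesis of Lemma~\ref{glue} at $P=q$.
\begin{itemize}
\item In case (I), the neighbours of $q$ are $G$ and $Gy$. Both maps send $y=z\cdot y$ to $\widehat{f(y)}$.
\item In case (II), the neighbours are the $G\alpha$ with $\alpha\in Z$. We have $f_{G\alpha}(v)=f_N(v)\cdot f(\alpha)=f_N(v)$, because $f(\alpha)$ commutes with $f_N(v)$ by (L3).
\end{itemize}
We obtain equivariant extensions of $f_E$ to $E'$ and of $f_N$ to $\sum N_C$. By equivariance, $f_N(\log g)=f(g)$ for every $g\in G'$ that fixes a vertex.

On a hyperbolic line $\ell$, choose a generator $g_\ell$ of $G'\cap\exp\ell$ and put $f_N(\lambda\log g_\ell)=f(g_\ell)^{*\lambda}$. By Lemma~\ref{hyp} this defines $f_N$ on $N'$. By (L3) we now have $f_N(\log g)=f(g)$ for all $g\in G'$. This implies equivariance on the hyperbolic lines too.

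Zorn's lemma yields a maximal admissible triple with a realisation extending the initial one. Neither (I) nor (II) applies to it, so $G=E\cap\cG=\exp N$. Thus $G$ is a submodel containing the $x_i$. As $f_E$ and $f_N$ are linear, $f$ preserves all the shuffle laws, and $f(x_i)=a_i$.
\end{proof}

\section{Additive convolutions in one variable}\label{s:one}

Let $\bK$ be the field of rational functions over $k$ in indeterminates $a_{i,n}$ ($i\in X$, $n\ge2$) and $b_n$ ($n\geq1$), and put $b_0=1$. The $b_n$ will serve in the next section. We work with centred distributions over $\bK$, those with $m_1=0$, and keep $k$ as the field of exponents. Centred distributions are stable under all our operations. Let $\mu_i$ be the distribution with moment series $1+\sum_{n\geq2}a_{i,n}t^n$.

Consider three operators on $\bK[[t]]$: multiplication by $t$, the Euler operator $\theta=t\,d/dt$, and
\[
s:t^J\longmapsto\frac{b_{J+1}}{b_J}\,t^{J+1}.
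\]
They satisfy $\theta t=t(\theta+1)$ and $\theta s=s(\theta+1)$. Let $\cQ$ be the ring of formal sums $\sum c_w(\theta)w$, with $c_w\in\bK[\theta]$ and $w$ running over the words in $t$ and $s$, subject to these two rules. It acts on $\bK[[t]]$. We write $\cQ_t$ and $\cQ_s$ for the subrings involving only $t$, respectively only $s$.

The $2^n$ words of length $n$ send $t^J$ to $t^{J+n}$ times distinct monomials in $b_{J+1}/b_J,\dots,b_{J+n}/b_{J+n-1}$. For large $J$ these quotients are algebraically independent over any given finitely generated subfield of $\bK$. So an element of $\cQ$ which kills $t^J$ for all large $J$ is zero.

We say that a distribution $y$ has \emph{differential} $dy=(\omega_i)\in\cQ^X$ if
\[
\partial M_y/\partial a_{i,J}=\omega_i\,t^J\qquad\text{for all $i$ and all large $J$}.
\]
The differential is unique, and the $d\mu_i$ form the standard basis of $\cQ^X$. We abbreviate $\partial/\partial a_{i,J}$ to $\partial_{iJ}$. A given element of $\bK$ is killed by $\partial_{iJ}$ when $J$ is large.

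\begin{lem}\label{tlem}
Let $Y$ be a family of centred distributions whose differentials are left linearly independent over $\cQ_t$. Let $\langle Y\rangle$ be the model it generates.
\begin{enumerate}[a)]
\item The family $Y$ is free.
\item Each $g\in\langle Y\rangle$ has a differential $dg=\sum_yQ_{g,y}\,dy$, a finite sum with $Q_{g,y}\in\cQ_t$.
\item Let $Y^0\subset Y$. The rows $(Q_{g,y})_{y\notin Y^0}$, for $g\in\langle Y\rangle\setminus\langle Y^0\rangle$, are left linearly independent over $\bK[\theta]$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $Y$ finite. Form $\wL$ and $\cG$ with index set $Y$. Here $\eps$ only records the degree, and we omit it. Put $\kappa_y=F_y-z\in t\bK[[t]]$. As $\partial=-t\theta$, we have $\kappa_y^{(j)}=O(t^{j+1})$. So $K_y^{(j)}\mapsto\kappa_y^{(j)}$ and $z\mapsto1/t$ define a homomorphism of differential rings
\[
\sigma:\bK[z]\otimes_k\wL\longrightarrow\bK((t)).
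\]
By \eqref{F}, $\sigma$ maps $\cG$ homomorphically to the $F$-series of distributions. For large $J$, the chain rule gives
\begin{equation}\label{cr}
\partial_{iJ}\,\sigma(u)=\sum_y\Big(\sum_j\sigma\big(\partial u/\partial K_y^{(j)}\big)\,\partial^j\Big)\partial_{iJ}\kappa_y,\qquad \partial_{iJ}\kappa_y=-t^{-1}M_y^{-2}\,\partial_{iJ}M_y .
\end{equation}
Since $\partial_{iJ}M_g=-tM_g^2\,\partial_{iJ}F_g$ and $t\cQ_tt^{-1}=\cQ_t$, this proves b).

The operators in brackets in \eqref{cr} lie in $\bK[\theta]((t))$. By the independence of the $dy$, they are determined by $\sigma(u)$. They in turn determine their coefficients, because $\partial^j=(-t)^j\theta(\theta+1)\cdots(\theta+j-1)$. Hence the kernel of $\sigma$ is stable under all the partial derivatives $\partial/\partial K_y^{(j)}$.

Let $u$ be in this kernel. Taylor's formula at the point $(\kappa_y^{(j)})$, with increment $(-\kappa_y^{(j)})$, converges $t$-adically and shows that $u$ vanishes at $K=0$. The same holds for all iterated partial derivatives of $u$, so $u=0$. Thus $\sigma$ is injective, and Theorem~\ref{free} gives a). Moreover, $\sigma$ and \eqref{cr} extend to the fraction field.

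For c), let $g_1,\dots,g_r$ be distinct elements of $\langle Y\rangle\setminus\langle Y^0\rangle$. Write $F_{g_j}=\sigma(z+u_j)$, where $z+u_j$ is a term in the $x_y$. The $u_j$ are distinct. Each involves a variable $K_y^{(l)}$ with $y\notin Y^0$. Otherwise, setting these variables to zero would express $g_j$ as a term in $Y^0$.

Suppose that $\sum_jc_j(\theta)Q_{g_j,y}=0$ for all $y\notin Y^0$. With $\theta=-z\partial$, put
\[
w=\sum_jc_j(\theta)\Big(\frac z{z+u_j}\Big),\qquad\text{so that}\quad\sigma(w)=\sum_jc_j(\theta)M_{g_j}.
\]
Comparing with \eqref{cr}, we find $\partial w/\partial K_y^{(l)}=0$ for all $y\notin Y^0$ and all $l$.

Now regard $w$ as a rational function of $z$ over the fraction field of $\bK\otimes\wL$. If $c_j\neq0$ has degree $n$, the $j$th summand has a single pole, at $z=-u_j$. Its order is exactly $n+1$, because $u_j\neq0$ and $1+u_j'\neq0$. A partial derivative which does not kill $u_j$ raises this order to $n+2$, and so does not kill $w$. Therefore all $c_j$ vanish.
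\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, i)]
The moments of a term are polynomials over $k$ in the moments of its arguments. As $k$ is infinite, an identity of $\cD(k)$ holds over $\bK$, in particular for the $\mu_i$. This family is free by Lemma~\ref{tlem}.
\end{proof}

\section{The tensor convolution}\label{s:tensor}

Put $\widetilde M=\sum m_nt^n/b_n$. Define $\circledast_b$ by multiplying the series $\widetilde M$, and its powers by raising them to a power. For $b_n=n!$ this is tensor convolution. We first show that the factorials may be replaced by our indeterminates.

\begin{lem}\label{weights}
An identity valid in $\cD(k)$ remains valid over $\bK$ when $\circledast$ is replaced by $\circledast_b$.
\end{lem}

\begin{proof}
For an integer $\nu\ge1$, consider the distributions whose moment series has the form $M(t^\nu)$. We express the laws through $M(x)$, where $x=t^\nu$.
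\begin{itemize}
\item The product is $M_2(x)M_1(xM_2(x)^\nu)$.
\item The boolean structure is affine in $1/M$ and does not depend on $\nu$.
\item The vector field $zh(x)\partial$ sends $zf(x)$ to $zh\,(f-\nu x\,df/dx)$.
\item Tensor convolution becomes $\circledast_b$ with $b_n=(n\nu)!$.
\end{itemize}
Inverses and logarithms are computed by unitriangular recursions. So each coefficient of the difference of the two sides of the identity is a universal polynomial over $k$ in $\nu$, the $b_n^{\pm1}$ and the coefficients of the arguments. It vanishes whenever $\nu\geq1$ and $b_n=(n\nu)!$. If it vanishes identically, we obtain the lemma by setting $\nu=1$.

It remains to see that the sequences $h_\alpha(\nu)=\prod_n(n\nu)!^{\alpha_n}$, for finitely supported integer vectors $\alpha$, are linearly independent over $k(\nu)$. The argument is the usual one for hypergeometric terms \cite{PWZ}. The quotient
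\[
q_\alpha(\nu)=\frac{h_\alpha(\nu+1)}{h_\alpha(\nu)}=\prod_n\prod_{j=1}^n(n\nu+j)^{\alpha_n}
\]
is rational. Take a shortest relation valid for large $\nu$, normalised as $1+\sum_{\alpha\neq0}r_\alpha h_\alpha=0$ with non-zero rational functions $r_\alpha$. Subtracting its shift gives a shorter relation. Hence $q_\alpha(\nu)=r_\alpha(\nu)/r_\alpha(\nu+1)$ for each $\alpha$ that occurs. On the right, the orders of the zeros and poles in each class modulo $\mathbb Z$ add up to zero. On the left, if $n$ is the largest index with $\alpha_n\ne0$, their sum in the class of $-1/n$ is $\alpha_n$. This is a contradiction.
\end{proof}

In the rest of this section $\circledast$ means $\circledast_b$.

\begin{lem}\label{slem}
Lemma~\ref{tlem} holds with $\cQ_s$ in place of $\cQ_t$, when $\langle Y\rangle$ denotes the span of $Y$ for $\circledast$ and ``free'' means linearly independent.
\end{lem}

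\begin{proof}
Write $\widetilde M_g=\prod_y\widetilde M_y^{\lambda_{g,y}}$ with $\lambda_{g,y}\in k$. The operator $M\mapsto\widetilde M$ commutes with $\partial_{iJ}$ and $\theta$, and it transforms $s$ into $t$. Logarithmic differentiation gives b), with
\[
Q_{g,y}=\lambda_{g,y}\,\widetilde M_g(s)\,\widetilde M_y(s)^{-1}.
\]
Since $de=0$, a) follows.

Next, the series $\widetilde M_g$, $g\in\langle Y\rangle$, are linearly independent over $\bK$. Indeed, differentiating a relation $\sum\gamma_g\widetilde M_g=0$ and using the independence of the $dy$ gives $\sum\gamma_g\lambda_{g,y}\widetilde M_g=0$ for every $y$. By iteration, $\gamma_g$ may be multiplied by any polynomial in the $\lambda_{g,y}$. Such polynomials separate the $g$, so all $\gamma_g$ vanish.

Finally, suppose $\sum_gc_g(\theta)Q_{g,y}=0$ for $y\notin Y^0$. Then $\sum_g\lambda_{g,y}c_g(\theta)\widetilde M_g(s)=0$. Considering each power of $\theta$ separately gives $\lambda_{g,y}c_g=0$. If $g\notin\langle Y^0\rangle$, one of these $\lambda_{g,y}$ is non-zero. This proves c).
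\end{proof}

We now close the family $(\mu_i)$ under the two kinds of laws in turn. The \emph{laws of type $r$} are the shuffle laws for even $r$, and $\circledast$ with its powers for odd $r$. Accordingly, put $t_r=t$ for even $r$ and $t_r=s$ for odd $r$.

Start with $S_0=\{e\}$, $Y_0=\{\mu_i\}$ and $\cB_{-1}=\cB_{-2}=\emptyset$. For $r\ge0$ let $\cB_r=\cB_{r-2}\cup Y_r$, let $S_{r+1}$ be the closure of $\cB_r\cup\{e\}$ under the laws of type $r$, and put $Y_{r+1}=S_{r+1}\setminus S_r$. For $r\geq1$ the set $S_{r+1}$ contains $S_{r-1}$ and $Y_r$, hence contains $S_r$. The union of the $S_r$ is the extended model generated by the $\mu_i$.

\begin{prop}\label{tower}
For each $r\geq0$, the family $\cB_r$ is free for the laws of type $r$.
\end{prop}

\begin{proof}
Define sets of words by $\cW_0=\emptyset$, $\cW_1=\{t^n:n\ge0\}$ and
\[
\cW_{r+1}=\{t_r^nw:\ n\ge0,\ w\in\cW_r\}\qquad(r\geq1).
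\]
They are closed under taking suffixes, and no word of $\cW_r\setminus\cW_{r-1}$ begins with $t_r$. It follows that
\begin{equation}\label{words}
t_r^nw\notin\cW_r\qquad\text{for }n\geq1\text{ and }w\in\cW_r\setminus\cW_{r-1}.
\end{equation}
Let $\Omega_r\subset\cQ^X$ consist of the vectors involving only words of $\cW_r$. We prove by induction on $r\ge1$:
\begin{quote}
$(H_r)$ The elements of $Y_r$ have differentials in $\Omega_r$, and these are linearly independent over $\bK[\theta]$ modulo $\Omega_{r-1}$.
\end{quote}
Lemma~\ref{tlem}, with $Y=Y_0$ and $Y^0=\emptyset$, gives $(H_1)$ and the freeness of $\cB_0$. Assume $(H_1),\dots,(H_r)$.

The $dy$, $y\in\cB_r$, are independent over $\bK[\theta]$ modulo $t_r\cQ^X$. To see this, take a non-trivial combination, and let $j$ be the largest index for which $Y_j$ occurs. If $j\ge1$, then by $(H_j)$ the combination involves a word of $\cW_j\setminus\cW_{j-1}$, and this word does not begin with $t_j=t_r$. If $j=0$, it involves the empty word.

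Given a relation with coefficients in $\cQ_{t_r}$, cancel on the left the lowest power of $t_r$ occurring in these coefficients. The preceding paragraph then shows that the $dy$, $y\in\cB_r$, are independent over $\cQ_{t_r}$. So Lemma~\ref{tlem} or Lemma~\ref{slem} applies to $\cB_r$. This family is free, and the differentials of the elements of $S_{r+1}$ lie in $\Omega_{r+1}$.

Suppose now that $\omega=\sum_{g\in Y_{r+1}}c_g(\theta)\,dg$ lies in $\Omega_r$. Write
\[
\omega=\sum_{y\in\cB_r}Q_y\,dy,\qquad Q_y=\sum_gc_gQ_{g,y}=\sum_{n\geq0}t_r^n\,c_{y,n}(\theta).
\]
Fix $n\geq1$. By \eqref{words}, the words $t_r^nw$ with $w\in\cW_r\setminus\cW_{r-1}$ do not occur in $\omega$. By \eqref{words} again, and since $dy\in\Omega_{r-1}$ for $y\in\cB_{r-2}$, the only contribution to these words comes from $t_r^n\sum_{y\in Y_r}c_{y,n}\,dy$. Hence $\sum_{y\in Y_r}c_{y,n}\,dy\in\Omega_{r-1}$, and $(H_r)$ gives $c_{y,n}=0$ for $y\in Y_r$.

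So $Q_y\in\bK[\theta]$ for $y\in Y_r$. The equations $\sum_gc_gQ_{g,y}-Q_y=0$, $y\in Y_r$, are then a $\bK[\theta]$-linear relation between the rows $(Q_{g,y})_{y\in Y_r}$ for $g\in Y_{r+1}\cup Y_r$. Here the rows of the elements of $Y_r$ are the unit vectors. None of these elements $g$ belongs to $S_{r-1}=\langle\cB_{r-2}\rangle$. Part c) of the relevant lemma shows that all $c_g$ are zero. This proves $(H_{r+1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, ii)]
Let $\cS$ be an extended model and $a_i\in\cS$. By Proposition~\ref{tower} there is a homomorphism $f:S_1\to\cS$ for the shuffle laws with $f(\mu_i)=a_i$.

Suppose that $f$ is defined on $S_r$, and is a homomorphism of type $r$ on $S_{r-1}$. Its restriction to $\cB_r$ extends to a homomorphism of type $r$ on $S_{r+1}$. This extension agrees with $f$ on $S_{r-1}=\langle\cB_{r-2}\rangle$ and on $Y_r$, hence on $S_r$. By induction, $f$ extends to the union of the $S_r$, where it preserves all the laws.

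So $(\mu_i)$ is free in the sense of extended models. By Lemma~\ref{weights}, an identity valid in $\cD(k)$ is satisfied by the $\mu_i$. It therefore holds in every extended model.
\end{proof}

\section{Probability measures and Bercovici--Pata bijections}\label{s:BP}

A term applied to probability measures on $\mathbb R$ is understood through its moments, which need not be those of a measure.

\begin{cor}
\begin{enumerate}[i)]
\item An identity with real exponents holds for all finitely supported probability measures on $\mathbb R$ if and only if it follows from \emph{(L0)--(L5)}.
\item Measures whose moments are algebraically independent over $\mathbb Q$ satisfy no relation with rational exponents other than the consequences of these axioms.
\item The validity of an identity with rational exponents is decidable.
\item Every valid identity stays valid when tensor convolution and its powers are replaced throughout by their free, or by their boolean, counterparts.
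\end{enumerate}
\end{cor}

\begin{proof}
The moments of a term are polynomials in the moments of its arguments. The vectors formed by the first $n$ moments of finitely supported probability measures have non-empty interior in $\mathbb R^n$, since the moment curve lies in no hyperplane. Together with Theorem~\ref{main}, this gives i) and ii). For iii), enumerate the consequences of the axioms while computing successive moments of both sides. One of the two searches ends. For iv), note that $\boxplus$ and $\uplus$ satisfy (L5).
\end{proof}

The subordination product $\Phi^{-1}*(\Phi\boxplus\Psi)$ is a term in the shuffle laws. So are the boolean-to-free Bercovici--Pata bijection $\Phi^{-1}*(\Phi\boxplus\Phi)$ and the Belinschi--Nica maps $(\Phi^{\boxplus(1+\lambda)})^{\uplus1/(1+\lambda)}$; see \cite[\S\S10--11]{EP}. Theorem~\ref{main} therefore describes all their identities as well. The boolean-to-monotone bijection $\mathbb M=\exp^*\circ\log^\succ$ behaves differently.

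\begin{prop}
There is an identity between the shuffle laws, $\mathbb M$ and $\mathbb M^{-1}$ which holds for distributions of one variable and fails for joint distributions of three variables.
\end{prop}

\begin{proof}
For $\Phi=\mathcal E_\succ(\beta)$ and $\gamma\in\mathfrak g$, put
\[
\mathcal R_\Phi(\gamma)=\Phi^{-1}\succ(\Phi*\gamma*\Phi^{-1})\prec\Phi .
\]
This operation is given by a term in the enlarged set of operations. Indeed, if $\Psi=\mathcal E_\succ(\gamma)$, then \eqref{fact} shows that
\[
\mathcal E_\succ(\mathcal R_\Phi(\gamma))=\big(\mathbb M^{-1}(\Phi*\mathbb M(\Psi)*\Phi^{-1})*\Phi\big)\uplus\Phi^{\uplus(-1)} .
\]
Apply \eqref{fact} to both sides of $\Phi*\exp^*(\lambda\gamma)=\exp^*(\lambda\,\Phi*\gamma*\Phi^{-1})*\Phi$, and compare the coefficients of $\lambda$. This gives
\[
\mathcal R_\Phi(\gamma)=\gamma+\beta\prec\gamma-\gamma\succ\beta .
\]
For distributions, $\beta\prec\gamma-\gamma\succ\beta$ is the sum of all insertions of a word of $\gamma$ between two consecutive letters of a word of $\beta$.

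In one variable, $\mathcal R_\Phi$ therefore multiplies $\sum\gamma_nt^n$ by $1+\sum(j-1)\beta_jt^j$. Hence $\mathcal R_{\Phi_1}\mathcal R_{\Phi_2}=\mathcal R_{\Phi_2}\mathcal R_{\Phi_1}$. In three variables $a,b,c$, let $\beta_1,\beta_2,\gamma$ be dual to the words $aa$, $bb$, $c$. On the word $bacab$, the form $\mathcal R_{\Phi_2}\mathcal R_{\Phi_1}\gamma$ takes the value $1$, whereas $\mathcal R_{\Phi_1}\mathcal R_{\Phi_2}\gamma$ vanishes.
\end{proof}

The equivalence of (a) and (b) in Theorem~\ref{main} thus cannot be extended to terms containing $\mathbb M^{\pm1}$. We do not determine the identities of this larger set of operations.

\end{document}
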